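\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fr}{\mathsf F}
\newcommand{\Ve}{\mathsf V}
\newcommand{\triv}{\mathbf 1}
\newcommand{\Qlb}{\bar{\mathbb Q}_l}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Galois representations of superelliptic curves at wild primes}
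\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed form for the $l$-adic Galois representation of a curve $y^m=f(x)$ over a $p$-adic field, with no restriction on $m$, $p$ or the position of the roots of $f$. This includes all hyperelliptic curves over $2$-adic fields. The equations of the reduced curve are given by power sums of $p$-power roots of the roots of $f$, taken in a ring of Witt vectors. The first of these sums gives a cluster picture that locates the pieces of the representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Galois representation of a cyclic cover of the line over a $p$-adic field, when $p$ is allowed to divide the degree. We express this representation, and the equations of the reduced curve, through the roots of the defining polynomial. The first case is that of hyperelliptic curves at $p=2$, which is excluded from the work of T.~and V.~Dokchitser \cite{DD} and from the theory of cluster pictures \cite{DDMM} built on it.

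Fix a finite extension $K/\Q_p$ and a geometrically irreducible curve
$$
  C:\ y^m=f(x)=f_0\prod_{r\in R}(x-r),\qquad f\in K[x],\quad m\ge2,
$$
where $R\subset\bar K$ is a multiset. Write $m=qm'$ with $q=p^n$ and $p\nmid m'$, and fix a primitive $q$th root of unity $\zeta$. Let $v$, $\cO$, $\m$, $k$ be the valuation, integers, maximal ideal and residue field of $\bar K$, with $v(p)=1$. All our formulae come from one expression, the Witt vector
$$
  \br A=\frac{1}{[\zeta]-1}\sum_{\alpha\in A}[\alpha^{1/q}]\ \in\ W_n(\bar K)
$$
attached to a finite multiset $A\subset\bar K$. Here $[\,\cdot\,]$ is the Teichm\"uller representative, and $[\zeta]-1$ is invertible because its ghost components are non-zero. If $A\subset\m$, another choice of $q$th roots changes $\br A$ by an element of $W_n(\m)$. We put $A^j=\{\alpha^j:\alpha\in A\}$.

A \emph{disc} is a set $D=D(z,d)=\{x:v(x-z)\ge d\}$ with $d\in\Q$. Choose $\delta$ of valuation $d$ and let $t=(x-z)/\delta$. The fibres of $t\bmod\m$ are the \emph{directions} $a\in\PP^1(k)$ at $D$. Choose a point $z_a$ in each direction $a\neq\infty$, and set
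$$
\begin{array}{lll}
 u_a=\dfrac{\delta}{x-z_a},\quad & A_a=\Bigl\{\dfrac{r-z_a}{\delta}: r\in R\text{ in direction }a\Bigr\},\quad & n_a=|A_a|,\\[10pt]
 u_\infty=t, & A_\infty=\Bigl\{\dfrac{\delta}{r-z}: r\in R\setminus D\Bigr\}, & n_\infty=|R\cap D|.
\end{array}
$$
Call $D$ \emph{good} if $q\mid n_a$ and $\br{A_a^j}\in W_n(\cO)$ for every $a$ and every $j\ge1$ prime to $p$. For a good disc let $S_{a,j}\in W_n(k)$ be the reduction of $\br{A_a^j}$; almost all of these are zero.

\begin{theorem}[Reduced curve]\label{tred}
The cover $C_{\bar K}\to\PP^1$ is unramified at the Gauss valuation of $D$ if and only if $D$ is good. In that case its reduction is the smooth projective (possibly disconnected) curve
$$
  C_D:\quad X-\Fr X=\sum_{a}\sum_{p\nmid j}\frac1j\,\Fr^n(S_{a,j})\,[\bar u_a]^j,
  \qquad Y^{m'}=\prod_{a\ne\infty}(t-a)^{n_a}.
$$
Here $X$ is a Witt vector of length $n$, $\bar u_a=1/(t-a)$ and $\bar u_\infty=t$. An element $\omega\in\mu_m$ with $\omega^{m'}=\zeta^i$ acts by $(X,Y)\mapsto(X+i,\omega^qY)$.
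\end{theorem}

For example, when $m=p=2$ the equation is
$$
  X^2+X=\sum_a\sum_{j\text{ odd}}\Bigl(\frac12\sum_{\alpha\in A_a}\sqrt{\alpha^j}\Bigr)^{2}\,u_a^j\mod\m .
$$

Let $D$ be good. Write $s_a$ for the largest of the numbers $\frac jp\cdot(\text{additive order of }S_{a,j})$ with $S_{a,j}\ne0$, and put $s_a=0$ if there are none. The \emph{conductor} of the direction $a$ is
$$
  c_a=\begin{cases}0&\text{if $s_a=0$ and $m\mid n_a$,}\\ 1+s_a&\text{otherwise.}\end{cases}
$$
A good disc is \emph{split} if all $c_a$ vanish, and \emph{principal} if $\sum_ac_a\ge3$.

When $p\nmid m$ every disc is good, and these notions depend only on the clusters of $R$. When $p\mid m$ we need some further points. Let $\Psi(x)$ be the last Witt coordinate of $\br{\{\frac1{r-x}:r\in R\}}$, and let $N(x)$ be the product of the $\Psi(x)$ over all $q^{|R|}$ choices of roots. It is a homogeneous polynomial of degree $e=q^{|R|}/p$ in the $\frac1{r-x}$, so
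$$
  N(x)=N_0\prod_{z\in Z}(x-z)\Big/\prod_{r\in R}(x-r)^e
$$
for a multiset $Z\subset\bar K$. For $m=p=2$, the points of $Z$ outside $R$ are the solutions of
$$
  \sum_{r\in R}\frac{\pm1}{\sqrt{x-r}}=0 .
$$
View the discs as a tree, in which $D(z,d)$ and $D(z,d')$ are at distance $|d-d'|$. With $v_D$ the Gauss valuation, put
$$
  \nu(D)=d+\tfrac1e\,v_D(N),\qquad D=D(z,d).
$$
Since $v_D(x-b)=\min(d,v(z-b))$, this is a piecewise linear function that can be read off from $v(N_0)$ and the cluster picture of $R\cup Z$.

\begin{theorem}[Cluster picture]\label{tpic}
Suppose $p\mid m$.
\begin{enumerate}
\item A disc $D$ is good if and only if $\nu(D)\ge0$.
\item If $D$ is good, the slope of $\min(0,\nu)$ at $D$ in the direction $a$ is $-s_a$.
\item Every principal disc meets $R\cup Z$. It is either the smallest disc containing some two distinct roots of $f$, or a boundary point of the set $\{\nu<0\}$.
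\end{enumerate}
\end{theorem}

Now let $l\ne p$ and $V=V_l\Jac(C)\otimes\Qlb$, the dual of $H^1_{\text{\'et}}(C_{\bar K},\Qlb)$. Splitting $V$ under $\mu_m$ gives
\begin{equation}\label{eind}
  V\simeq\bigoplus_{1<b\mid m}\ \bigoplus_\chi\ \Ind_{G_{K(\mu_b)}}^{G_K}V(y^b=f)^\chi,
\end{equation}
with $\chi$ running over the faithful characters of $\mu_b$ up to Galois conjugacy. So it is enough to describe $V^\chi$ when $\mu_m\subset K$ and $\chi:\mu_m\to\Qlb^\times$ is faithful, and we assume this from now on.

For any disc $D$ we have the factorisation
\begin{equation}\label{efac}
  f=f_0\prod_{r\notin D}(z-r)\prod_{a\ne\infty}(x-z_a)^{n_a}\prod_a g_a,
  \qquad g_a=\prod_{\alpha\in A_a}(1-\alpha u_a).
\end{equation}
If $D$ is split, expanding each $g_a^{1/m}$ in powers of $u_a$ gives a root $y_D$ of $y^m=f$. It converges in every direction $a\ne\infty$ that contains no root of $f$. For $x$ in such a direction and $\sigma\in G_K$ fixing $D$, let
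$$
  \kappa_D(\sigma)=\frac{\sigma(y_D(x))}{y_D(\sigma x)}\ \in\ \mu_m .
$$
A \emph{region} $U$ is a connected component of the set of split discs in the tree, and $\partial U$ is its set of boundary points. We write $\kappa_U(\sigma)$ for the common value of $\kappa_D(\sigma)$ on the discs $D\in U$ fixed by $\sigma$. A direction $a$ with $c_a=0$ at a good disc points into a region $U$, and we set $\kappa_a=\kappa_U$. (If $a$ contains no root, and contains a point $x\in\bar K$ fixed by $\sigma$, then $\kappa_a(\sigma)$ is just $\sigma\sqrt[m]{f(x)}/\sqrt[m]{f(x)}$.)

\begin{theorem}[Galois representation]\label{tgal}
There is an isomorphism of $G_K$-representations
$$
  V^\chi\ \simeq\ \bigoplus_D\Ind_{G_D}^{G_K}V_D\ \ \oplus\ \
  \bigoplus_U\Ind_{G_U}^{G_K}\Bigl(\chi\kappa_U\otimes(\Qlb[\partial U]\ominus\triv)\Bigr)\otimes\Sp .
$$
The sums are finite, and run over the Galois orbits of principal discs $D$ and of regions $U$ with $|\partial U|\ge2$. The representation $V_D$ has dimension $\sum_ac_a-2$ and is semisimple, and $\Sp$ is the Tate module of a Tate curve.
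\end{theorem}

An element $\sigma\in G_D$ that acts on $k$ as the $Q$th power map, with $Q\ge1$, permutes the directions at $D=D(z,d)$ by
$$
  \bar\sigma:\ t\longmapsto\frac{\sigma\delta}{\delta}\,t^Q+\frac{\sigma z-z}{\delta}\mod\m .
$$
The traces of these elements determine $V_D$.

\begin{theorem}[Traces]\label{ttr}
Let $D$ be principal and $\sigma$ as above.
\begin{enumerate}
\item If $\bar\sigma$ is the identity, then $\sigma$ acts on $V_D$ as the scalar $\chi\kappa_a(\sigma)$, for any $a$ with $c_a=0$.
\item If $\bar\sigma$ is a non-trivial translation, then\footnote{If $c_\infty=1$, which cannot happen when $m$ is a power of $p$, we define $\kappa_\infty(\sigma)$ to be the unique $\omega\in\mu_m$ such that $\omega^{m'}$ is the value of $\kappa_\infty(\sigma)$ for the curve $y^q=f$, and $\omega\equiv\sigma\gamma/\gamma\bmod\m$, where $v(\gamma)=v_D(f)/m$.}
$$
  \Tr(\sigma|V_D)=\begin{cases}(c_\infty-2)\,\chi\kappa_\infty(\sigma)&\text{if }c_\infty\le1,\\0&\text{if }c_\infty\ge2.\end{cases}
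$$
\item In all other cases, and in particular whenever $Q>1$,
$$
  \Tr(\sigma|V_D)=-\sum_{\bar\sigma a=a,\ c_a=0}\chi\kappa_a(\sigma).
$$
\end{enumerate}
\end{theorem}

Together, these theorems give the action of Frobenius and of tame and wild inertia, as well as the monodromy operator. They therefore determine the Euler factor, the conductor and the root number of every superelliptic curve at every prime. We make no claim of efficiency: the degree of $N$ is exponential in $|R|$.

For $p\nmid m$, the reduction of $C$ was computed by Bouw and Wewers \cite{BW}, and the representation is treated in \cite{DD,DDMM} for $m=2$ and in \cite{PV,PV2} for larger $m$. For $p\mid m$, covers with three branch points were studied by Coleman--McCallum \cite{CM} and Obus \cite{Ob}. When $m=p$, the components of the stable reduction are located by the polynomials of Matignon and Lehr--Matignon \cite{Mat,LM} if the roots are equidistant, and by the methods of Fiore--Yelton \cite{FY} and Gehrunger--Pink \cite{GP} if $p=2$; see also \cite{AW,Os} for covers of degree $p$. The function $N$ plays the role of these polynomials for all $m$ and all $R$. Hyperelliptic curves with ordinary reduction at $2$ are described in \cite{DM}. The step from a given semistable model to the Galois representation is carried out in \cite{DDM,WD}, and we rely on \cite{DDM} for it.

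\subsection*{Outline}
Section \ref{skum} compares Kummer and Artin--Schreier--Witt extensions of a valued field. It is a version of the theory of Matsuda \cite{Ma} and Pulita \cite{Pu}, and we include proofs because we need a particular normalisation. Section \ref{sred} applies this to the product \eqref{efac} and proves Theorem \ref{tred}; the shape of the formula is modelled on Vostokov's explicit reciprocity law \cite{Vo}. Section \ref{spic} proves Theorem \ref{tpic} by means of Dwork's generic discs. The principle that Swan conductors are slopes of a radius of convergence comes from $p$-adic differential equations, where Christol and Pulita have a different formula for this radius (see \cite{Ma,Ke}). Theorems \ref{tgal} and \ref{ttr} are proved in Section \ref{sgal}, and Section \ref{sex} works out a curve of genus 9 over $\Q_2$.

\subsection*{Notation}
The following symbols keep their meaning in all sections.

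\medskip
\begin{tabular}{ll}
$W$, $W_n$ & $p$-typical Witt vectors $(w_0,w_1,\dots)$, and those of length $n$.\\
$\Fr$, $\Ve$, $\gh_i$ & their Frobenius, Verschiebung and ghost components.\\
$\CC$ & a complete algebraically closed extension of $\bar K$ with value group $\Q$.\\
$H_D$ & the completion of $\CC(x)$ at $v_D$.\\
$G_K$, $G_D$, $G_U$ & $\Gal(\bar K/K)$, and the stabilisers of $D$ and $U$ in it.\\
$V^\chi$ & the subspace of $V$ on which $\mu_m$ acts through $\chi$.\\
$\triv$, $\ominus$ & the trivial representation, and removal of a direct summand.
\end{tabular}
\medskip

\noindent
In \S\S\ref{skum}--\ref{spic} we work over $\CC$, and $\cO$, $\m$, $k$ refer to this field. There $f$ may be any non-zero polynomial, and we take $n\ge1$, since there is nothing to prove about the cover $y^q=f$ when $n=0$.

\section{Kummer and Artin--Schreier--Witt extensions}\label{skum}

Let $H\supset\CC$ be a complete valued field, and let $\widehat W\subset W(\cO_H)$ consist of the vectors whose coordinates lie in $\m_H$ and tend to $0$. With $E_p(T)=\exp(\sum_{i\ge0}T^{p^i}/p^i)$ the Artin--Hasse series, put
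$$
  E(w,T)=\prod_{i\ge0}E_p(w_iT^{p^i})=\exp\Bigl(\sum_{i\ge0}\gh_i(w)\frac{T^{p^i}}{p^i}\Bigr),
  \qquad E(w)=E(w,1).
$$
For $w\in\widehat W$ this series converges on the closed unit disc. The set $\widehat W$ is an ideal, stable under $\Fr$ and $\Ve$, and $E:\widehat W\to1+\m_H$ is a homomorphism. Modulo each power of $p$, these are the standard properties of Witt vectors with nilpotent coordinates and finite support (cf.\ \cite[Ch.~III]{De}).

Write $\lambda_i=\zeta^{p^i}-1=\gh_i([\zeta]-1)$, and define a homomorphism
$$
  \Phi:W_n(\cO_H)\to1+\m_H,\qquad \Phi(s)=\exp\Bigl(-\sum_{i<n}p^{n-i}\lambda_i\gh_i(s)\Bigr).
$$
Comparing logarithms shows that $E(\Fr w,T^p)=E(w,T)^p\exp(-pw_0T)$. Setting $T=1$ and iterating, we obtain
\begin{equation}\label{eFn}
  E(\Fr^nb)=E(b)^q\,\Phi(s)\qquad\text{if $b\in\widehat W$ has image $([\zeta]-1)s$ in $W_n(\cO_H)$.}
\end{equation}

\begin{lemma}\label{lbeta}
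The vector $\beta=(1-\Ve)([\zeta]-1)$ lies in $\widehat W$, and $E(\beta)=\zeta$.
\end{lemma}

\begin{proof}
Choose $\pi\in\m$ dividing $p$ and $\zeta^{1/p}-1$. Over $B=\cO\langle T\rangle$, let $\eta=1+\pi T$ and
$$
  \beta(\eta)=(1-\Ve)([\eta^p]-1)=([\eta]-1)\bigl(1+[\eta]+\dots+[\eta]^{p-1}-\Ve1\bigr).
$$
Both factors lie in $W(\pi B)$, because $\eta=1$ and $p=\Ve1$ modulo $\pi$. Expand their product by the rule
$$
  \Ve^i[b]\cdot\Ve^j[b']=p^i\,\Ve^j[b^{p^{j-i}}b']\qquad(i\le j),
$$
and reduce modulo a power of $p$. The image $I$ of $\pi B$ is then nilpotent, so the terms with $j-i$ large vanish. Filtering by the powers of $I$ shows that $W(I)$ is killed by a power of $p$, so the terms with $i$ large vanish as well. Finitely many terms remain, each with finite support. Hence the coordinates of $\beta(\eta)$ tend to $0$ in $\pi B$, and $E(\beta(\eta))\in1+\pi B$.

The series for its logarithm telescopes:
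$$
  \log E(\beta(\eta))=\lim_{i\to\infty}p^{-i}(\eta^{p^{i+1}}-1)=\log\eta^p .
$$
So the analytic function $E(\beta(\eta))/\eta^p$ of $T$ takes its values in the roots of unity. It is therefore constant, and it equals $1$ at $T=0$. Now specialise to $\eta=\zeta^{1/p}$.
\end{proof}

\begin{proposition}\label{pPhi}
Let $s\in W_n(\cO_H)$, and let $\bar X$ solve $\Fr\bar X-\bar X=\bar s$ over the separable closure of the residue field. Then $\Phi(s)$ has a $q$th root $y$ in an unramified extension of $H$, and
$$
  g(y)/y=\zeta^{\,g\bar X-\bar X}\qquad\text{for all }g\in\Gal(\bar H/H).
$$
\end{proposition}

\begin{proof}
Modulo $p$, the map $\Fr$ raises the coordinates to the $p$th power, so $\Fr-1$ is \'etale. By Hensel's lemma, $\bar X$ lifts to a vector $X=(X_0,\dots,X_{n-1},0,0,\dots)$ over an unramified extension of $H$ such that $\Fr X-X$ has image $s$ in $W_n$. In other words,
$$
  \gh_{i+1}(X)-\gh_i(X)=\gh_i(s)\qquad(0\le i<n).
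$$
We have $\gh_i(\beta)=\lambda_i-p\lambda_{i-1}$ (with $\lambda_{-1}=0$), and $\lambda_i=0$ for $i\ge n$. So $y=E(\beta X)$ satisfies
$$
  \log y=\sum_{i<n}p^{-i}\lambda_i\bigl(\gh_i(X)-\gh_{i+1}(X)\bigr)=q^{-1}\log\Phi(s).
$$
Thus $y$ is a $q$th root of $\Phi(s)$, up to a root of unity in $\CC$ that does not affect $g(y)/y$.

Let $j\in\Z$ represent $g\bar X-\bar X\in\Z/q$, and put $h=gX-X-j$. By Lemma \ref{lbeta}, $g(y)/y=\zeta^jE(\beta h)$, and it remains to show that $E(\beta h)=1$. The coordinates $h_0,\dots,h_{n-1}$ have positive valuation, and $\gh_0(h),\dots,\gh_n(h)$ have a common value $c$. If $c\neq0$, the relations
$$
  p^ih_i=c-\sum_{i'<i}p^{i'}h_{i'}^{p^{i-i'}}
$$
show by induction that $v(p^ih_i)=v(c)$ for $i\le n$. So $v(c)\ge n$ in every case. Now
$$
  E(\beta h,T)=\exp\Bigl(c\sum_{i<n}p^{-i}\lambda_i\,(T^{p^i}-T^{p^{i+1}})\Bigr).
$$
The polynomial in brackets has coefficients of valuation $>1$, so we may substitute $T=1$ in it, and it vanishes there.
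\end{proof}

\section{Reduction at a disc}\label{sred}

The field $H_D$ has residue field $k(t)$. We say that $g\in H_D^\times$ has \emph{class} $w\in W_n(k(t))/(1-\Fr)$ if the $\mu_q$-torsor $y^q=g$ is unramified and reduces to $X-\Fr X=w$, with $\zeta$ acting as $X\mapsto X+1$. By Proposition \ref{pPhi} and Kummer theory, this is equivalent to
$$
  g\equiv\Phi(-s)\mod H_D^{\times q},\qquad s\text{ any lift of }w.
$$

We recall some facts about these classes (see \cite{Br} for the conductor). By partial fractions and induction on $n$, every class is a finite sum of elements $w_a\in W_n(\bar u_ak[\bar u_a])$. Each $w_a$ has a unique \emph{standard form}
$$
  \sum_{p\nmid j}\sum_{i<n}\Ve^i[b_{j,i}\,\bar u_a^{\,j}],\qquad b_{j,i}\in k,
$$
and its Swan conductor at $a$ is the largest $jp^{n-1-i}$ with $b_{j,i}\ne0$. For $b\in W_n(k)$ and $p\nmid j$,
\begin{equation}\label{estd}
  b\,[\bar u_a]^j\quad\text{has standard form}\quad\sum_{i<n}\Ve^i[b_i^{1/p^i}\bar u_a^{\,j}].
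\end{equation}
In particular, the curve $C_D$ of Theorem \ref{tred} has Swan conductor $s_a$ and Artin conductor $c_a$ at $a$, with respect to any faithful character of $\mu_m$.

\begin{lemma}\label{lone}
Let $u$ be one of the functions $u_a$, and let $A\subset\m$ be a finite multiset such that $\br{A^j}$ is integral for all $j$ prime to $p$. Then $g=\prod_{\alpha\in A}(1-\alpha u)$ has class
$$
  w=\sum_{p\nmid j}\frac1j\,\Fr^n\bigl(\overline{\br{A^j}}\bigr)[\bar u]^j .
$$
\end{lemma}

\begin{proof}
Over $H'=H_D(u^{1/q})$ consider
$$
  b=\sum_{p\nmid j}\frac1j\sum_{\alpha\in A}[\alpha^{j/q}u^{j/q}]\in\widehat W,
  \qquad s=\sum_{p\nmid j}\frac1j\br{A^j}[u^{j/q}]\in W_n(\cO_{H'}).
$$
Both sums are finite modulo any power of $p$, and $b$ has image $([\zeta]-1)s$ in $W_n$. The identity $\prod_{p\nmid j}E_p(T^j)^{1/j}=(1-T)^{-1}$ gives $E(\Fr^nb)=g^{-1}$. So $g\equiv\Phi(-s)$ modulo $q$th powers in $H'$, by \eqref{eFn}.

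Let $s'\in W_n(\cO_{H_D})$ lift $w=\Fr^n\bar s$. As $w\equiv\bar s$ modulo the image of $1-\Fr$, Proposition \ref{pPhi} shows that $g\,\Phi(s')$ is a $q$th power in $H'$. By Kummer theory it equals $u^ih^q$ with $h\in H_D$. It reduces to $1$, so $\bar u^i$ is a $q$th power in $k(\bar u)$, and $q\mid i$.
\end{proof}

\begin{lemma}\label{lsep}
Suppose that $y^q=f$ is unramified over $H_D$. Then $q\mid n_a$ for all $a$, and
$$
  g_a=\Phi(-\tilde w_a)\,h_a^q\qquad\text{with}\quad\tilde w_a\in W_n(u_a\cO[u_a]),\quad h_a\in1+u_a\m\langle u_a\rangle .
$$
If the class of $f$ is zero, we can take all $\tilde w_a=0$.
\end{lemma}

\begin{proof}
Write the class of $f$ as $\sum_aw_a$ and lift each $w_a$ to $\tilde w_a$. Then $f\prod\Phi(\tilde w_a)=h^q$ for some $h\in H_D$. Approximate $h$ closely by a rational function $h'$. Let $\mathcal A$ be the affinoid obtained from $\PP^1$ by removing a finite set of directions: $\infty$, those with $w_a\ne0$, and those containing a zero or a pole of $f$ or $h'$. The supremum norm on $\mathcal A$ is given by $v_D$. So $h'^{-q}f\prod\Phi(\tilde w_a)$ is close to $1$ on $\mathcal A$, and $f\prod\Phi(\tilde w_a)$ is the $q$th power of a unit on $\mathcal A$.

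By Motzkin's theorem \cite{Mo}, a unit on $\mathcal A$ is uniquely the product of a constant, of integer powers of the $x-z_a$, and of elements of $1+u_a\m\langle u_a\rangle$, with $a$ running over the removed directions. Now compare with \eqref{efac}.
\end{proof}

Let $D'$ be a disc lying in the direction $a$ from $D$ in the tree. For $b\ne a$, the function $u_b$ is integral in $H_{D'}$ with constant reduction, so $\Phi(\tilde w_b)$ is a $q$th power there. Thus, under the hypothesis of the lemma,
\begin{equation}\label{edir}
  f\equiv g_a\mod H_{D'}^{\times q}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tred}]
The cover $C$ is the product of the torsors $(y^{m'})^q=f$ and $(y^q)^{m'}=f$. The second one is always unramified, since $p\nmid m'$ and the value group is divisible. By \eqref{efac} it reduces to the equation for $Y$. If $D$ is good, then \eqref{efac} and Lemma \ref{lone} show that the first one is unramified and reduces to the equation for $X$.

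Conversely, suppose that the first torsor is unramified. By Lemma \ref{lsep}, $q\mid n_a$ for all $a$. Assume that some $\br{A_a^j}$ is not integral. We have
$$
  \br{(\epsilon A_a)^j}=[\epsilon^{j/q}]\br{A_a^j},\qquad \br{A_a^j}\to0\text{ as }j\to\infty .
$$
So there is an $\epsilon\in\m$ for which all the $\br{(\epsilon A_a)^j}$ are integral, and at least one has non-zero reduction. Let $D'$ be the disc whose Gauss valuation has coordinate $u_a/\epsilon$. By Lemma \ref{lone} and \eqref{estd}, the class of $g_a$ in $H_{D'}$ is non-zero. But $\tilde w_a$ reduces to $0$ in $H_{D'}$, so this class is zero by Lemma \ref{lsep}, a contradiction.
\end{proof}

It follows that $D$ is split exactly when $f$ is an $m$th power in $H_D$. The last sentence of Lemma \ref{lsep} then gives the convergence of $y_D$ asserted in the introduction.

\begin{remark}\label{rmodel}
We will use the following standard facts (see \cite[\S10.3]{Liu}, \cite{ABBR}). Over a finite Galois extension of $K$, the curve $C$ has a semistable model, stable under $G_K$ and $\mu_m$, whose dual graph $\Gamma$ lies over a finite subtree $T=\Gamma/\mu_m$ of the tree of discs. Any finite set of discs can be included among the vertices of $T$. The points of $\Gamma$ above a disc $D$ on $T$ correspond to the extensions of $v_D$ to $\bar K(C)$. When $D$ is a vertex, their residue fields are the function fields of the components above $D$, and the order of the inertia group of $v_D$ is the inseparable degree of these components over the line.

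So Theorem \ref{tred} describes every component of such a model. The curve above $D$ is purely inseparable over the curve $C_D$ for $y^b=f$, where $b$ is the largest divisor of $m$ for which $D$ is good.
\end{remark}

\section{The cluster picture}\label{spic}

Goodness is defined by all the sums $\br{A_a^j}$, whereas $\Psi$ is a single coordinate of the sum with $j=1$. The next lemma explains why this coordinate is enough, once the centre of the disc is allowed to vary.

\begin{lemma}\label{ltrans}
Let $w\in W_n(k[t])$ have Swan conductor $s\ge1$ at infinity. For $\tau\in k$, let $\theta(\tau)$ be the coefficient $b_{1,n-1}$ in the standard form of $w(t+\tau)$. Then $\theta$ is given by an element of $k[\tau^{1/p^\infty}]$ of degree exactly $s-1$.
\end{lemma}

\begin{proof}
We may take $w$ in standard form. Work with Witt vectors over $k[\tau^{1/p^\infty}][t]$, and define the weight of $\Ve^i[P]$ to be $p^{n-1-i}$ times the total degree of $P$ in $t$ and $\tau$. The map
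$$
  \partial(P_0,\dots,P_{n-1})=\sum_{i<n}P_i^{\,p^{n-1-i}-1}\,\frac{\partial P_i}{\partial t}
$$
is additive, being the reduction of $p^{1-n}\frac{\partial}{\partial t}\gh_{n-1}$. It takes a term of weight $\le b$ to a polynomial of degree $\le b-1$. The polynomial $\partial w$ has degree exactly $s-1$, since the numbers $jp^{n-1-i}$ with $p\nmid j$ are distinct.

The vector $w(t+\tau)$ is a sum of terms of weight $\le s$. Bring it to standard form $w'$ by doing the following for $i=0,1,\dots,n-1$ in turn.
\begin{itemize}
\item[(a)] Break the terms $\Ve^i[P]$ into monomials.
\item[(b)] Drop those that do not involve $t$, and replace $\Ve^i[bt^{pj}]$ by $\Ve^i[b^{1/p}t^j]$ for as long as possible.
\item[(c)] Collect the terms with the same power of $t$.
\end{itemize}
Steps (a) and (c) do not change the vector. They create carries in higher coordinates, which have weight $\le s$ by the homogeneity of the addition polynomials. Step (b) removes terms killed by $\partial$, and introduces terms of weight $\le s/p$. Hence $\partial w'-(\partial w)(t+\tau)$ has degree $\le s/p-1$. Finally, the value of $\partial w'$ at $t=0$ is $\theta(\tau)$.
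\end{proof}

\begin{lemma}\label{lcount}
Let $D$ be a good disc that contains no root of $f$, with $s_\infty\ge1$. Then $\nu(D)=0$, and $D$ contains exactly $e(s_\infty-1)$ points of $Z$.
\end{lemma}

\begin{proof}
Let $w(t)$ be the class of $f$, and let $\tau\in\cO$. Apply Theorem \ref{tred} with centre $z+\delta\tau$ in place of $z$. The last coordinate of $\br{A_\infty}$ is then $\delta^{1/p}\Psi(z+\delta\tau)$. By \eqref{estd} it reduces to $\theta(\bar\tau)^{1/p}$, for every choice of roots. There are $pe$ choices, so $\delta^eN(z+\delta\tau)$ is integral and reduces to $\theta(\bar\tau)^e$.

Now $N$ has no poles in $D$. Hence $\delta^eN(z+\delta t)\in\cO\langle t\rangle$, and by Lemma \ref{ltrans} its reduction is a non-zero polynomial of degree $e(s_\infty-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tpic}]
(1) Let $D=D(z,d)$. Let $\CC'$ be the completed algebraic closure of $H_D$, and $\xi\in\CC'$ the image of $x$. The discs $D(\xi,d')$ over $\CC'$ with $d'>d$ contain no point of $\CC$, and in particular no root of $f$. Their union $\mathcal B$ is the direction of $\xi$ at $D$.

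The coordinates of their sums $\br{A_\infty^j}$ have valuations that increase linearly with $d'$, and only finitely many $j$ matter when $d'$ is bounded away from $d$. So one of the following holds.
\begin{itemize}
\item[(a)] All these discs are good, and $f$ has class zero at each of them.
\item[(b)] There is a $d_0>d$ such that $D(\xi,d')$ is good exactly for $d'\ge d_0$. The class of $f$ is non-zero for $d'=d_0$, and zero for $d'>d_0$.
\end{itemize}
If $D$ is good, then (a) holds by \eqref{edir} over $\CC'$, because $g_a=1$ for the direction of $\xi$. Conversely, in case (a) Lemma \ref{lsep} shows that $f$ has a $q$th root on $\mathcal B$. So the preimage of $\mathcal B$ in the curve $y^q=f$ has $q$ connected components. In a model of this curve as in Remark \ref{rmodel}, they are the residue discs of the smooth points above the geometric generic point $\overline{t(\xi)}$ of the line. As there are $q$ such points, the components above $D$ are separable over the line, and $D$ is good.

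In case (a) we have $v(\Psi(\xi))+d'/p\ge0$ for all $d'>d$ and all choices of roots. Since $v(N(\xi))=v_D(N)$, this gives $\nu(D)\ge0$. In case (b), Lemma \ref{lcount} over $\CC'$ gives $\nu(D(\xi,d_0))=0$. The function $N$ has no zeros or poles in this disc, so $v(N(\xi))=-ed_0$ and
\begin{equation}\label{erad}
  \nu(D)=d-d_0<0 .
\end{equation}
(In particular $N\ne0$ for the curve $C$, since a small disc around a root of multiplicity prime to $p$ is not good.)

(2) Let $D'$ be at a small distance $\epsilon>0$ from $D$ in the direction $a$. If $s_a=0$, the sums $\br{(bA_a)^j}$ with $v(b)=-\epsilon$ still lie in $W_n(\m)$. By \eqref{edir} and Lemma \ref{lone}, $f$ has class zero at $D'$. So $D'$ is good and $\nu(D')\ge0$.

Suppose $s_a>0$. By the proof of (1), the number $-\min(0,\nu(D'))$ measures the largest open disc around the generic point of $D'$ on which $f$ is a $q$th power, relative to the whole direction of that point. It is therefore unchanged by fractional linear transformations of $x$. By \eqref{edir} it is also unchanged if we replace $f$ by $g_a$. So we may take $f=g_a$ and $x=u_a$. Then $D=D(0,0)$ contains no roots, $a=\infty$, and $D'=D(0,-\epsilon)$. Lemma \ref{lcount} now gives
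$$
  \nu(D')=-\epsilon-\epsilon(s_a-1)=-s_a\epsilon .
$$

(3) A principal disc that does not meet $R$ has $s_\infty\ge2$, so it meets $Z$ by Lemma \ref{lcount}. If some $s_a$ is positive, the disc is a boundary point of $\{\nu<0\}$ by (2). Otherwise at least three directions have $c_a=1$, so at least two directions $a\neq\infty$ contain roots.
\end{proof}

The proof of (2) also shows that the discs close to a good disc in a direction $a$ are split if and only if $c_a=0$. This is clear when $p\nmid m$ as well.

\begin{remark}
Let $m=p=2$ and let $f$ be a cubic. Then $e=4$ and $N=(2ff''-f'^2)^2/(2^8f^4)$, so $Z$ consists of the $x$-coordinates of the points of order $3$.

For $f=x^3-x$ these are the four roots of $3x^4-6x^2-1$, each counted twice. They satisfy $v(z-1)=\frac12$, and their differences have valuation $1$. The disc $D=D(z,1)$ contains all four and no root of $f$, and it has $\nu(D)=0$ and $s_\infty=3$. By Theorem \ref{ttr}, an element of inertia acts on $V$ as $\pm1$ if it fixes these four points, and has trace $0$ otherwise. This is the character of the quaternion group, which is the obstruction pointed out in \cite[\S1]{DD} to extending the formula given there to characteristic $2$.
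\end{remark}

\section{The Galois representation}\label{sgal}

Recall that $\mu_m\subset K$ and that $\chi$ is faithful. Take a model as in Remark \ref{rmodel}, and let $\tilde C$ be the normalisation of its special fibre. By \cite[Thm.~1.5, Cor.~1.6]{DDM},
\begin{equation}\label{eDDM}
  V\ \simeq\ V(\tilde C)\ \oplus\ H_1(\Gamma,\Qlb)\otimes\Sp ,
\end{equation}
where $G_K$ acts on the points of the special fibre by lifting them to $C$, acting, and reducing. The result is stated there for the minimal regular model; a change of semistable model affects neither term. It comes from a canonical filtration and the monodromy pairing, so it is compatible with the action of $\mu_m$.

\begin{proof}[Proof of Theorem \ref{tgal}]
Let $D$ be a vertex of $T$. If $D$ is not good, a non-trivial subgroup of $\mu_m$ acts trivially on the components above it, by Theorem \ref{tred}. As $\chi$ is faithful, they contribute nothing to $V^\chi$.

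If $D$ is good, they contribute $V_D=V(C_D)^\chi$. This is zero if $D$ is split. Otherwise the rank one sheaf on the line defined by $C_D$ and $\chi$ is non-trivial, with conductors $c_a$, and the Grothendieck--Ogg--Shafarevich formula gives $\dim V_D=\sum_ac_a-2$. The representation $V_D$ is semisimple, since an open subgroup of $G_D$ acts through the Frobenius of an abelian variety over a finite field. Any disc can be made a vertex of $T$, so there are finitely many principal discs, and $V(\tilde C)^\chi$ is the first sum in the theorem.

Now consider $\Gamma$. The group $\mu_m$ acts freely above a vertex or an open edge of $T$ if and only if the corresponding discs are split. Only these cells contribute to the $\chi$-part of the chain complex of $\Gamma$. So this part is a direct sum over the regions $U$ that meet $T$.

The set $U\cap T$ is contractible, so its preimage in $\Gamma$ consists of $m$ sheets, permuted simply transitively by $\mu_m$. The group $G_U$ commutes with $\mu_m$, and therefore acts on the sheets through a character $G_U\to\mu_m$. If $\sigma$ fixes a disc $D\in U$, it sends $(x,y_D(x))$ to $(\sigma x,\kappa_D(\sigma)y_D(\sigma x))$. Hence this character is $\kappa_U$, which is in particular well defined.

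The summand of the chain complex belonging to $U$ is thus $\chi\kappa_U$ tensored with the chain complex of the tree $\overline{U\cap T}$ relative to $\partial U\cap T$. The last set is non-empty, as $\Gamma$ is connected. Therefore
$$
  H_1(\Gamma,\Qlb)^\chi\simeq\bigoplus_{U\cap T\ne\emptyset}\chi\kappa_U\otimes\bigl(\Qlb[\partial U\cap T]\ominus\triv\bigr).
$$
The dimension of the left-hand side does not depend on $T$. So only finitely many regions have $|\partial U|\ge2$, and each of these has finite boundary. For such a region, $G_U$ fixes a disc of $U$, namely the midpoint of a longest path between two points of $\partial U$. Taking $T$ to contain all these boundaries gives the second sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ttr}]
The element $\sigma$ acts on $C_D(k)$ as a morphism $\sigma_D$ of degree $Q$ (see \cite[\S3]{DDM}), which lies over $\bar\sigma$ and commutes with $\mu_m$. Suppose that $c_a=0$ and $\bar\sigma a=a$. We may assume that $a$ is the direction of an edge of $T$. The points of $C_D$ above $a$ then correspond to the sheets over this edge, so $\sigma_D$ acts on them as $\kappa_a(\sigma)$.

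(1) Here $\sigma_D$ is an automorphism of a $\mu_m$-torsor over $k(t)$. So it is an element of $\mu_m$, and it must be $\kappa_a(\sigma)$.

(3) As $D$ is not split, $\chi$ does not occur in the cohomology of $C_D$ in degrees $0$ and $2$. By the Lefschetz formula,
$$
  \Tr(\sigma|V_D)=-\frac1m\sum_{\omega\in\mu_m}\chi(\omega)\,\#\Fix(\omega^{-1}\sigma_D).
$$
Every fixed point is simple. If $Q>1$, this is because the differential of $\sigma_D$ vanishes. If $Q=1$, it is because $\bar\sigma$ acts non-trivially on the tangent spaces at its two fixed points.

Let $P$ lie above a fixed direction $a$. The $\omega$ with $\sigma_DP=\omega P$ form a coset of the stabiliser of $P$. If $c_a>0$, this stabiliser is non-trivial and $\chi$ sums to zero over the coset. If $c_a=0$, each of the $m$ points $P$ contributes $\chi\kappa_a(\sigma)$ to the sum.

(2) The group $G=\langle\mu_m,\sigma_D\rangle$ is abelian of order $mp$, and $C_D$ is a $G$-cover of the line $\PP^1/\langle\bar\sigma\rangle$. The space $V_D$ is the sum of the eigenspaces of the $p$ extensions $\tilde\chi$ of $\chi$ to $G$. The ratio of two different extensions is a character of the Artin--Schreier cover $\PP^1\to\PP^1/\langle\bar\sigma\rangle$, which has conductor $2$ at $\infty$ and is unramified elsewhere. So the $\tilde\chi$ have the same conductors away from $\infty$. Since $\sum\tilde\chi(\sigma_D)=0$, the Grothendieck--Ogg--Shafarevich formula gives
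$$
  \Tr(\sigma|V_D)=\sum_{\tilde\chi}\tilde\chi(\sigma_D)\,c_\infty(\tilde\chi),
$$
where $c_\infty(\tilde\chi)$ is the conductor at $\infty$.

\textbf{Case $c_\infty\ge2$.} Every $\tilde\chi$ is wildly ramified at $\infty$, because its restriction $\chi$ is. Either all of them have conductor $2$, or one has a larger conductor and the others share it. In both cases the trace is $0$.

\textbf{Case $c_\infty\le1$.} The wild inertia group at $\infty$ in $G$ has order $p$, and is generated by a lift $\sigma'$ of $\bar\sigma$. Write $\sigma_D=\omega\sigma'$ with $\omega\in\mu_m$. The extension $\tilde\chi$ that kills $\sigma'$ has conductor $c_\infty$, and the others have conductor $2$. So the trace is $(c_\infty-2)\chi(\omega)$.

If $c_\infty=0$, then $\omega=\kappa_\infty(\sigma)$, because $\sigma'$ fixes the points above $\infty$. If $c_\infty=1$, the same argument for the curve $y^q=f$ identifies $\omega^{m'}$. Moreover $\sigma'$ multiplies $Y$ by a constant and has order $p$, so it fixes $Y$. Up to a scalar, $Y$ is the reduction of $(y/\gamma)^q$, so $\sigma_D$ multiplies it by $(\sigma\gamma/\gamma)^q$. Hence $\omega\equiv\sigma\gamma/\gamma\bmod\m$, and again $\omega=\kappa_\infty(\sigma)$.
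\end{proof}

\section{An example}\label{sex}

We finish with a curve for which $p^2\mid m$, and whose Jacobian has both an abelian and a toric part in its semistable reduction:
$$
  C/\Q_2:\quad y^4=f(x)=x(x^3+16)(8x^3+1).
$$
It has eight branch points and genus $9$, and it covers the hyperelliptic curve $y^2=f(x)$ of genus $3$.

Let $\phi$ be an arithmetic Frobenius element fixing $i$ and $\sqrt[3]2$. Let $\psi$ and $\eta$ be the unramified characters with $\psi(\phi)=\sqrt{-2}$ and $\eta(\phi)=-1$. Write $\varepsilon$ for the quadratic character of $\Q_2(i)/\Q_2$, and $\rho$ for the $2$-dimensional irreducible representation of $\Gal(\Q_2(\mu_3,\sqrt[3]2)/\Q_2)\simeq S_3$. We will show that
\begin{equation}\label{eex}
  V\ \simeq\ \bigl((\rho\otimes\psi)^{\oplus2}\oplus\Sp\bigr)\ \oplus\
  (\triv\oplus\varepsilon)\otimes\bigl(\psi\oplus\eta\psi\oplus(\rho\otimes\psi)\oplus\Sp\bigr),
\end{equation}
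where the first bracket is the Tate module of the hyperelliptic quotient. So $C$ has conductor exponent $20$ and local polynomial $(1-T)^2(1+2T^2)$. In view of \eqref{eind}, we treat $m=2$ over $\Q_2$ and $m=4$ over $\Q_2(i)$. In both cases $\dim V^\chi=6$.

\subsection*{The good discs}
Take $D=D(0,d)$ with $-1<d<\frac43$, and $z_0=0$. Then $n_0=n_\infty=4$, and
$$
  A_0=\{0\}\cup\{\alpha:\alpha^3=-16/\delta^3\},\qquad A_\infty=\{\alpha:\alpha^3=-8\delta^3\}.
$$
For $A=\alpha\mu_3$ we can choose the roots so that $\br{A^j}=3[\alpha^{j/q}]/([\zeta]-1)$ if $3\mid j$, and $\br{A^j}=0$ otherwise. From the ghost components,
$$
  \frac1{[\zeta]-1}=-\frac12\quad(q=2),\qquad
  \frac1{[\zeta]-1}=\Bigl(\frac1{i-1},\,-\frac{1+i}4\Bigr)\quad(q=4,\ \zeta=i).
$$
So the sums are all integral exactly when $v(\alpha^3)\ge n+1$. They reduce to zero if the inequality is strict. If it is an equality, only $j=3$ survives, with additive order $2$, and the conductor is $4$.

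Hence $D(0,d)$ is good for $-\frac13\le d\le\frac23$ when $m=2$, and for $0\le d\le\frac13$ when $m=4$. The interior of this interval lies in a region $U$. The two endpoints are principal, with $\dim V_D=2$: we have $c_\infty=4$ at the left one and $c_0=4$ at the right one. They lie in $\partial U$, and so account for all six dimensions in Theorem \ref{tgal}. Inside the interval we can take
$$
  y_D=x^{4/m}(1+16x^{-3})^{1/m}(1+8x^3)^{1/m}.
$$
This series has coefficients in $\Q_2$, so $\kappa_U=1$ and $U$ contributes $\Sp$.

\subsection*{Inertia}
At each endpoint choose $\delta$ to be a power of $\sqrt[3]2$. If an element $\sigma$ of inertia fixes $\delta$, it acts trivially on $V_D$ by Theorem \ref{ttr}(1). Otherwise it fixes only the directions $0$ and $\infty$. One of these has conductor $4$ and the other points into $U$, so the trace is $-1$ by Theorem \ref{ttr}(3). Thus $V_D$ is unramified for $d=0$, and agrees with $\rho$ on inertia at the other three endpoints.

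\subsection*{Frobenius}
The directions of conductor $0$ fixed by $\phi$ are $t=1$ and the one pointing into $U$. The first contains the $\phi$-fixed point $x=\delta$, and at both endpoints
$$
  f(\delta)/\delta^4=5\cdot33\quad(m=2),\qquad f(\delta)/\delta^4=9\cdot17\quad(m=4).
$$
In $\Q_2$, the number $33$ is a square and $17$ is a fourth power. The extensions $\Q_2(\sqrt5)/\Q_2$ and $\Q_2(i,\sqrt3)/\Q_2(i)$ are quadratic and unramified. So $\kappa_1(\phi)=-1$, and $\Tr(\phi|V_D)=0$.

The element $\phi^2$ fixes the direction of $U$ and the three directions $t\in\mu_3$. Since $f(\omega\delta)=\omega^4f(\delta)$ for $\omega\in\mu_3$, we have $\kappa_a(\phi^2)=1$ in all four, and $\Tr(\phi^2|V_D)=-4$. The eigenvalues of $\phi$ are therefore $\pm\sqrt{-2}$.

It follows that $V_D\simeq\psi\oplus\eta\psi$ for $d=0$, and $V_D\simeq\rho\otimes\psi$ at the other endpoints. Inducing the answer for $m=4$ from $\Q_2(i)$ to $\Q_2$ gives \eqref{eex}.

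\end{document}
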